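# Model independent limits on an ultra-light gravitino from spin-two emission

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a lower bound on the production rate of ultra-light gravitino pairs that holds in any process, for arbitrary sgoldstino masses, widths and couplings. Pairs with angular momentum two are produced only by the energy-momentum tensor, and no model-dependent coupling interferes with them. Their rate equals the rate of Kaluza-Klein graviton emission in six extra dimensions with $M_D^8=160\pi^5F^4$, where $\sqrt F$ is the supersymmetry breaking scale. This replaces the parameter scan of earlier Supernova analyses by an inequality and raises the upper edge of the excluded window slightly, to $5.7\times10^{-7}$ eV. For a standard thermal history below 1 GeV, the measured effective number of neutrinos turns the window into the one-sided limit $m_{3/2}>4\times10^{-6}$ eV. In the limit of heavy superpartners, the ATLAS monojet search implies $m_{3/2}>5.5\times10^{-4}$ eV. This is three times the strongest earlier bound of this kind known to us, and it needs fewer assumptions on the model.

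## I. Introduction

An ultra-light gravitino interacts through its goldstino components [2]. Their couplings are set by
$$F=\sqrt3\,m_{3/2}M_P,\qquad M_P=2.435\times10^{18}\ \text{GeV},\tag{1}$$
so a limit on $m_{3/2}$ is a limit on the scale of supersymmetry breaking. The production rates also depend on unknown parameters, among them the masses and couplings of the sgoldstinos, the scalar partners of the goldstino.

Supernova limits were derived in [3] and reconsidered in [4]. The limits of [5] reach several times $10^{-6}$ eV, but they rest on a photon-goldstino operator with a free coefficient, which is absent in the usual models [8]. The nucleosynthesis limits of [6] assume light sgoldstinos. Catena, Covi and Emken [1] addressed the model dependence by scanning six parameters for the process $\gamma\gamma\to\widetilde G\widetilde G$. They excluded
$$2.3\times10^{-8}\ \text{eV}<m_{3/2}<5.4\times10^{-7}\ \text{eV}.\tag{2}$$

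Collider limits are usually quoted for heavy superpartners [8, 9]. In that case LEP gives $m_{3/2}>1.35\times10^{-5}$ eV [10], and Maltoni, Martini, Mawatari and Oexl obtained $m_{3/2}>1.7\times10^{-4}$ eV from LHC data [11]. Both results assume heavy sgoldstinos and one particular value of a free four-fermion coupling. Particular spectra with accessible superpartners or sgoldstinos can give stronger limits [12].

Here we show that the production rate has a minimum over all these models, point by point in the phase space of the visible particles, and we compute it for an arbitrary process.

The closest earlier work is by Brignole, Feruglio and Zwirner. They minimized the cross-section for $f\bar f\to\widetilde G\widetilde G$ over the four-fermion coupling [7], and proposed using this minimum at LEP in the soft and collinear photon approximation [8]. Gopalakrishna, Perelstein and Wells noticed that the photon spectra for gravitinos and for six extra dimensions are very close and scale with energy in the same way [13]. For pairs of scalar brane fluctuations the signal is known to be identical to that of six extra dimensions [13, 14]. What we add is the general inequality for gravitinos, its exact normalization, and the limits that follow from it.

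## II. The Energy Loss Argument and Other Constraints

**Supernovae.** We adopt the setting of [1]. The core of SN1987A is a homogeneous sphere with radius 10 km and temperature $T=50$ MeV, and any additional luminosity must satisfy
$$L<10^{52}\ \text{erg/s}.\tag{3}$$
Gravitinos are counted as escaping if their mean free path exceeds 0.3 m. We take the chemical potentials of $e$ and $\nu_e$ to be at most 300 MeV, and those of $\nu_\mu$ and $\nu_\tau$ to vanish.

**The early Universe.** Goldstein and Hill combined primordial abundances, the microwave background and baryon acoustic oscillations [15]. For the excess in the effective number of neutrinos they find
$$\Delta N_{\rm eff}<0.107\quad(95\%\ \text{CL}).\tag{4}$$

**Colliders.** Searches for missing energy are routinely interpreted as limits on graviton emission into $n$ flat extra dimensions. In the convention of [16], each massive spin-two mode couples as $h_{\mu\nu}T^{\mu\nu}/M_P$. For $n=6$ the number of modes with mass near $m$ is
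$$dN=\pi^3\,\frac{M_P^2}{M_D^8}\,m^5\,dm.\tag{5}$$
The 95% CL limits for $n=6$ are
$$M_D>0.66\ \text{TeV}\ \ \text{(LEP [17])},\qquad M_D>5.9\ \text{TeV}\ \ \text{(ATLAS [18])}.\tag{6}$$
The ATLAS limit uses monojet events in 139 fb$^{-1}$ of data at 13 TeV.

## III. Theoretical framework

We consider processes at an energy $E\gg m_{3/2}$, where the gravitino can be replaced by a massless goldstino $\chi$ [2]. We make three assumptions.

1. R-parity is conserved. All R-odd particles other than the gravitino lie above a scale $\widetilde M\gg E$, which controls the derivative expansion.
2. The remaining light fields are those of the Standard Model and any number of neutral spin-zero fields. The masses, widths and mixings of the latter are arbitrary. Their couplings to the Standard Model and to $\chi$ start at order $1/F$, with arbitrary coefficients.
3. Pair production amplitudes are evaluated at their leading order, $1/F^2$.

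The model of [1] is a special case. We do not expand in the Standard Model couplings until we turn to specific processes.

### A. Goldstino Lagrangian

Below $\widetilde M$ supersymmetry is realized non-linearly. We use the standard construction of invariant actions [19], in which the sgoldstinos are treated like any other matter field. The goldstino enters in only two ways: through the Volkov-Akulov vierbein, and through its own covariant derivatives.

Expanding the vierbein gives a coupling with a fixed coefficient. In the normalization of Eq. (5) of [7], it is
$$\mathcal L_{\rm univ}=\frac{1}{F^2}\,t^{\mu\nu}\,\Theta_{\nu\mu},\qquad t^{\mu\nu}=\frac i2\left(\chi\sigma^\mu\partial^\nu\bar\chi-\partial^\nu\chi\,\sigma^\mu\bar\chi\right).\tag{7}$$
Here $\Theta_{\nu\mu}$ is the gauge invariant canonical energy-momentum tensor of the light fields. Its symmetric part is the tensor $T_{\mu\nu}$ that couples to gravity, up to terms proportional to $\eta_{\mu\nu}$ or to $\partial_\mu\partial_\nu$ acting on a scalar. Between Standard Model states, the sgoldstino part of $\Theta_{\nu\mu}$ contributes only at higher order in $1/F$.

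### B. Model-dependent couplings

In every other term, each goldstino carries at least one derivative. The terms with two goldstinos therefore have the form
$$\mathcal L_{\rm model}=\sum_a(\partial\chi\,\partial\bar\chi)_a\,\mathcal O_a+\Big[\sum_b(\partial\chi\,\partial\chi)_b\,\mathcal O'_b+\text{h.c.}\Big].\tag{8}$$
The bilinears may contain further derivatives, and $\mathcal O_a$, $\mathcal O'_b$ are gauge invariant operators made of the other light fields. Equation (8) includes the sgoldstino couplings, for which the operator is a scalar field. It also includes the four-fermion coupling of [7], whose coefficient we call $\alpha_f$.

We leave all terms of dimension up to eight arbitrary. A term of dimension $d>8$ that couples the goldstinos directly to Standard Model fields has a coefficient of order $F^{-2}\widetilde M^{\,8-d}$.

## IV. Cross-sections for gravitino production and scattering

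### A. A lower bound for an arbitrary process

Let $i$ and $f$ be any Standard Model states, and let $Q=k_1+k_2$ be the momentum of the pair in $i\to f+\widetilde G(k_1)\widetilde G(k_2)$. We work in the rest frame of $Q$. We write $\mathbf n$ for the direction of $\mathbf k_1$, and $d\Phi_2=d\Omega_{\mathbf n}/32\pi^2$ for the phase space of the pair. Let $\widehat T^{kl}$ be the traceless part of the spatial matrix $\langle f|T^{kl}(0)|i\rangle$, and let $|\widehat T|^2=\widehat T^{kl}\widehat T^{kl*}$.

We will show that the amplitude $\mathcal M_{+-}$ for opposite goldstino helicities obeys
$$\boxed{\ \int d\Phi_2\,|\mathcal M_{+-}|^2\ \ge\ \frac{Q^4}{160\pi F^4}\,|\widehat T|^2\ }\tag{9}$$
up to relative corrections of order $E/\widetilde M$. The helicities distinguish the two particles, so there is no symmetry factor. Pairs with equal helicities are different final states and can only add to the rate.

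**Structure of the amplitude.** By assumption 1, no vertex contains a single goldstino. At order $1/F^2$ both goldstinos therefore leave the same vertex. The amplitude is a sum of products of a goldstino bilinear and a matrix element $\langle f|\mathcal O(0)|i\rangle$, and only the bilinear depends on $\mathbf n$.

Decompose $\mathcal O$ under the rotations that leave $Q$ fixed. By rotational invariance, a component of spin $J$ multiplies a bilinear whose dependence on $\mathbf n$ is a Wigner function $D^{J}_{M,1}$. These functions are orthogonal for different $J$ [20], and so
$$\int d\Phi_2\,|\mathcal M_{+-}|^2=\sum_J\int d\Phi_2\,|\mathcal M_J|^2\ \ge\ \int d\Phi_2\,|\mathcal M_{J=2}|^2 .\tag{10}$$

**The model-dependent terms do not contribute to $J=2$.** The second sum in Eq. (8) creates only pairs of equal helicity. In the first sum the bilinear has dimension at least five. Up to total dimension eight, $\mathcal O_a$ thus has dimension at most three. The gauge invariant bosonic operators of this kind are:

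- scalars, namely products of spin-zero fields and fermion mass terms;
- vectors, namely fermion and scalar currents;
- antisymmetric tensors, namely $\bar\psi\sigma^{\mu\nu}\psi$ and an abelian field strength, possibly multiplied by a scalar field;
- total derivatives of these.

Under rotations, scalars, vectors and antisymmetric tensors contain only spins 0 and 1. A total derivative gives a factor $Q^\mu$, which is rotationally invariant. None of these operators contains spin 2.

This conclusion does not depend on the value of $\langle f|\mathcal O_a|i\rangle$. Sgoldstino poles, widths and mixings all sit inside that matrix element, so they cannot affect it. A model-dependent contribution to $J=2$ needs total dimension at least nine, and is suppressed relative to Eq. (7) by at least one power of $E/\widetilde M$.

**The universal term.** Up to a phase, the matrix element of $t^{\mu\nu}$ between the vacuum and the pair is $\frac12 j^\mu(k_1-k_2)^\nu$, where $j^\mu$ is the Weyl current. In the rest frame,
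$$j^\mu=\sqrt{2Q^2}\,(0,\mathbf e),\qquad (k_1-k_2)^\mu=\sqrt{Q^2}\,(0,\mathbf n),$$
where $\mathbf e$ is a unit circular polarization vector orthogonal to $\mathbf n$. Hence $t^{\mu\nu}$ is purely spatial and traceless. Its antisymmetric part has spin 1. Its symmetric part has spin 2 and equals
$$t^{(kl)}=\frac{Q^2}{2}\,\epsilon^{kl},\qquad \epsilon^{kl}=\frac{e^kn^l+e^ln^k}{\sqrt2},\qquad \epsilon^{kl}\epsilon^{kl*}=1.\tag{11}$$
The terms by which the symmetric part of $\Theta$ differs from $T$ vanish on contraction with $\epsilon^{kl}$. Up to a phase, then,
$$\mathcal M_{J=2}=\frac{Q^2}{2F^2}\,\epsilon^{kl}\,\widehat T^{kl}.\tag{12}$$
The spin-two representation is irreducible and five-dimensional, so the average of $|\epsilon^{kl}\widehat T^{kl}|^2$ over $\mathbf n$ is $|\widehat T|^2/5$. With $\int d\Phi_2=1/8\pi$ we obtain
$$\int d\Phi_2\,|\mathcal M_{J=2}|^2=\frac{Q^4}{4F^4}\cdot\frac15\cdot\frac1{8\pi}\,|\widehat T|^2 .$$
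Together with Eq. (10), this proves Eq. (9).

The inequality holds separately for each pair of states $i$, $f$. It therefore survives thermal averaging, convolution with parton distributions, and any selection based on the visible particles.

### B. Relation to six extra dimensions

The five polarization tensors of a massive spin-two particle at rest form an orthonormal basis of the symmetric traceless spatial tensors. The squared amplitude for emitting one Kaluza-Klein graviton of mass $\sqrt{Q^2}$, summed over polarizations, is therefore $|\widehat T|^2/M_P^2$.

Let $d\Phi(f,Q)$ be the phase space of $f$ and one particle of momentum $Q$. By Eq. (5), the whole tower is emitted with weight
$$\frac{\pi^3Q^4}{2M_D^8}\,|\widehat T|^2\,dQ^2\,d\Phi(f,Q).\tag{13}$$
For the gravitino pair, the phase space factorizes as $d\Phi(f,Q)\,d\Phi_2\,dQ^2/2\pi$. The right-hand side of Eq. (9) then gives the weight
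$$\frac{Q^4}{320\pi^2F^4}\,|\widehat T|^2\,dQ^2\,d\Phi(f,Q).\tag{14}$$
The two distributions coincide when
$$\boxed{\ M_D^8=160\,\pi^5F^4\ }\tag{15}$$
or, numerically,
$$\sqrt F=\frac{M_D}{3.857},\qquad m_{3/2}=1.59\times10^{-5}\ \text{eV}\left(\frac{M_D}{\text{TeV}}\right)^2.\tag{16}$$
In every process and every bin, the gravitino signal is thus at least as large as the $n=6$ graviton signal with this value of $M_D$.

### C. Two-body cross-sections and luminosity

For the annihilation of two massless particles, Eq. (14) gives $\sigma\ge s|\widehat T|^2/(320\pi F^4)$.

For a Weyl fermion and its antiparticle, the computation leading to Eq. (11) gives $|\widehat T|^2=s^2/4$. For two photons, the traceless part of $-(E^kE^l+B^kB^l)$ gives $|\widehat T|^2=s^2$ for opposite helicities and zero for equal ones. Averaging over the photon polarizations, we find
$$\sigma(f\bar f\to\widetilde G\widetilde G)\ge\frac{s^3}{1280\pi F^4},\qquad \sigma(\gamma\gamma\to\widetilde G\widetilde G)\ge\frac{s^3}{640\pi F^4}.\tag{17}$$

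Both bounds agree with explicit calculations. For $m_{3/2}^2\ll s$, the photon cross-section of [1] is $s^3/(5760\pi m_{3/2}^4M_P^4)=s^3/(640\pi F^4)$ plus non-negative sgoldstino terms. The fermion cross-section of [7] can be written as $[3+5(1+\alpha_f)^2]\,s^3/(3840\pi F^4)$. Equality holds for decoupled sgoldstinos and $\alpha_f=-1$, so the constant in Eq. (9) cannot be improved.

The thermal averages are computed in Appendix A. The number of pairs and the energy produced per unit volume and time obey
$$R\ge\frac{72}{\pi^5}\,N_R\,\frac{T^{12}}{F^4},\qquad \frac LV\ge\frac{864}{\pi^5}\,N_L\,\frac{T^{13}}{F^4}.\tag{18}$$
Up to quantum statistics, a Weyl fermion contributes 1 to $N_R$ and $N_L$, and a gauge boson contributes 4.

We will also need the scattering rate. For photons, Eq. (12) gives $|\mathcal M|^2=|tu^3|/F^4$ or $|t^3u|/F^4$, depending on the helicities. Crossing, and averaging over two helicities of each particle, gives
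$$\sigma(\gamma\widetilde G\to\gamma\widetilde G)\ge\frac{3s^3}{128\pi F^4}.\tag{19}$$
Sgoldstino exchange flips the goldstino helicity and can only add to this.

### D. A check with $e^+e^-\to\gamma\widetilde G\widetilde G$

A stronger test uses two published differential cross-sections. Let $x=2E_\gamma/\sqrt s$, let $\theta$ be the photon angle, and write
$$\frac{d^2\sigma}{dx\,d\cos\theta}=\frac{\alpha\,s^3}{320\pi^2F^4}\,\varphi(x,\theta).$$
For heavy sgoldstinos and $\alpha_f=-4$, Eq. (25) of [8] is
$$\varphi_{\widetilde G}=2(1-x)^2\left[\frac{(1-x)(2-2x+x^2)}{x\sin^2\theta}+\frac{x(x^2+6x-6)}{16}-\frac{x^3\sin^2\theta}{32}\right].$$
The graviton cross-section of [16], with $n=6$ and Eq. (15), corresponds to
$$\varphi_{2}=\frac{(1-x)^2}{16\,x\sin^2\theta}\left[(2-x)^2(1-x+x^2)-3x^2(1-x)\cos^2\theta-x^4\cos^4\theta\right].$$
Subtracting, we find
$$\varphi_{\widetilde G}-\varphi_2=\frac{15}{16}\,(1-x)^3\,\frac{(2-x)^2+x^2\cos^2\theta}{x\sin^2\theta}.\tag{20}$$
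The remainder is non-negative. Its last factor is the usual distribution of a photon radiated in the production of a spin-one state, as Eq. (10) requires. The terms in $x^3\sin^2\theta$ cancel only for the normalization in Eq. (15).

### E. Implications of R-parity violation

Weak R-parity violation allows final states with a single gravitino. These are distinct from the pair states and add to the energy loss. The pair amplitude itself changes only at second order in the violating couplings, and Eq. (9) remains valid to that accuracy.

## V. Model independent analysis

Equation (9) has already minimized the signal over the unknown parameters, so no scan and no priors on them are needed.

### A. Supernovae

Photons, electrons and neutrinos give $N_L\ge7.6$ (Appendix A). For the core of Sec. II, Eq. (18) becomes
$$L\ge4.57\times10^{64}\,N_L\left(\frac{\text{GeV}^2}{F}\right)^4\ \text{erg/s}.$$
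If the gravitinos escape, Eq. (3) requires $F>2.42\times10^3$ GeV$^2$, that is,
$$m_{3/2}>5.7\times10^{-7}\ \text{eV}.\tag{21}$$

This is only slightly above the upper edge of Eq. (2). One reason is that the luminosity integral of [1] omits the factor $1/2$ for identical incoming photons. With that factor restored, photons alone give $4.9\times10^{-7}$ eV. As in [1], Eq. (21) neglects the energy lost in scattering on the way out, and it depends strongly on the assumed temperature, roughly as $T^{13/4}$.

The lower edge of Eq. (2) cannot be made independent of the model by this argument. For light sgoldstinos, the scattering cross-section of [1] grows as the square of the coupling parameter $\xi$ used there. The trapping boundary therefore moves with the largest value admitted, which is $\xi=10^{18}$ in that scan. To exclude trapped gravitinos we need an observable for which stronger interactions give a stronger signal.

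### B. The early Universe

We now assume that the Universe was radiation dominated from $T=1$ GeV downwards, with the Standard Model equation of state and no entropy release by new particles. A light, long-lived sgoldstino could violate this assumption.

At these temperatures, nine gauge bosons and 25 Weyl fermions ($e$, $\mu$, the neutrinos, $u$, $d$, $s$) give $N_R\ge61$. The root mean square pair mass is about $11\,T$, or 4 GeV at the relevant temperature. We therefore use the leading-order partonic rate.

By Eqs. (17) and (19), a gravitino scatters on a given gauge boson about 15 times as often as it annihilates into it through the universal coupling. Kinetic equilibrium thus outlasts chemical equilibrium, and we use the standard rate equation [21],
$$\dot n+3Hn=2R\left(1-\frac{n^2}{n_{\rm eq}^2}\right),\qquad n_{\rm eq}=\frac{3\zeta(3)}{2\pi^2}\,T^3.\tag{22}$$
This neglects Pauli blocking and the entropy carried by the gravitinos, both effects of a few per cent.

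In Appendix B we bound the solution of Eq. (22) from below, for any rate $R$ that satisfies Eq. (18) and any initial abundance. The result is
$$F\le1.82\times10^4\ \text{GeV}^2\quad\Longrightarrow\quad\Delta N_{\rm eff}>0.107.\tag{23}$$
The threshold corresponds to $m_{3/2}=4.3\times10^{-6}$ eV and scales as $R^{1/4}$. Allowing for a 25% reduction of the rate by the corrections we have neglected, Eq. (4) gives
$$m_{3/2}>4\times10^{-6}\ \text{eV}.\tag{24}$$
This limit has no lower edge, because additional interactions only keep the gravitinos in equilibrium for longer.

### C. Colliders

By Sec. IV B, a gravitino lighter than the value in Eq. (16) gives at least as many events as the corresponding graviton tower in every bin. We take such a signal to be excluded whenever the graviton signal is. This is exact for a counting experiment, and we assume it for the binned fits used by the experiments.

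The LEP limit in Eq. (6) gives
$$\sqrt F>171\ \text{GeV},\qquad m_{3/2}>6.9\times10^{-6}\ \text{eV}.\tag{25}$$
This is about half the limit of [10], which assumes $\alpha_f=-4$. The factor agrees with the soft-photon argument of [8], where the minimal cross-section is 16 times smaller than the one for $\alpha_f=-4$.

The ATLAS limit gives, at 95% CL,
$$\sqrt F>1.5\ \text{TeV},\qquad m_{3/2}>5.5\times10^{-4}\ \text{eV}.\tag{26}$$
This exceeds the limit of [11] by a factor 3.2. The numerical gain comes from the higher energy and luminosity of the data. Equation (15) lets us use those data without a new signal simulation, and Eq. (9) removes the assumptions on the sgoldstinos and on the four-fermion couplings.

### D. Range of validity

Unitarity limits the inelastic $J=2$ cross-section of a gravitino pair to $20\pi/s$. By the inverse of the reactions in Eq. (17), this cross-section is $Ns^3/(1280\pi F^4)$, where $N=45+4\cdot12=93$ for the Standard Model fermions and gauge bosons. The leading-order amplitude can therefore hold only for
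$$\sqrt{Q^2}\le\left(\frac{25600\,\pi^2}{93}\right)^{1/8}\sqrt F=2.7\sqrt F,\tag{27}$$
in line with the estimate of [9]. For Eqs. (21), (24) and (25), this scale is about 130, 350 and 460 GeV. In each case it lies above the energies involved.

For Eq. (26) the scale is 4.1 TeV, which is comparable to the hardest partonic collisions in the search. ATLAS finds that damping the events with $\sqrt{\hat s}>M_D$ has a negligible effect on its limit [18]. This does not establish that all relevant events lie below 4.1 TeV, or below the superpartner masses.

Equation (26) should therefore be read as a limit in the contact approximation, like the heavy-superpartner limit of [11]. If a given completion retains at least a fraction $r$ of the spin-two signal in each bin, the limit is multiplied by $r^{1/4}$. It stays above $1.7\times10^{-4}$ eV for any $r>0.01$.

## VI. Conclusions

Below the superpartner masses, the production of gravitino pairs with $J=2$ is fixed by $m_{3/2}$ alone. Sgoldstinos and contact interactions feed other partial waves and can only increase the rate. The minimal rate is that of graviton emission in six extra dimensions with $M_D^8=160\pi^5F^4$.

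The resulting lower limits on $m_{3/2}$ are collected below.

| Probe | Earlier result (eV) | This work (eV) | Condition |
|---|---|---|---|
| SN1987A | $5.4\times10^{-7}$, from a scan [1] | $5.7\times10^{-7}$ | gravitinos escape the core |
| Early Universe | only for light sgoldstinos [6] | $4\times10^{-6}$ | standard history below 1 GeV |
| LEP | $1.35\times10^{-5}$, for one model [10] | $6.9\times10^{-6}$ | contact approximation at 200 GeV |
| LHC | $1.7\times10^{-4}$, for one model [11] | $5.5\times10^{-4}$ | contact approximation at several TeV |

The Supernova argument by itself improves little. Each of the other three limits covers the whole window of Eq. (2), includes the trapped region below it, and extends its upper edge by a factor between 7 and $10^3$. Any future limit on real graviton emission with $n=6$ becomes a gravitino limit through Eq. (16). Extending the inequality to energies comparable to the superpartner masses would remove the main caveat on Eq. (26), and remains open.

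## Appendix A: Gravitino Luminosity

For a Weyl species with particle and antiparticle distributions $f$ and $\bar f$, the pair production rate is
$$R=\int\frac{d^3p_1\,d^3p_2}{(2\pi)^6}\,f(E_1)\bar f(E_2)\,(1-\cos\vartheta)\,\sigma(s),\qquad s=2E_1E_2(1-\cos\vartheta).$$
The emissivity $L/V$ has an extra factor $E_1+E_2$ in the integrand. We insert Eq. (17) and use $\int d\Omega_1d\Omega_2(1-\cos\vartheta)^4=256\pi^2/5$. With $I_n=\int dE\,E^nf(E)$, this gives
$$R\ge\frac{I_5\bar I_5}{200\pi^5F^4},\qquad\frac LV\ge\frac{I_6\bar I_5+I_5\bar I_6}{200\pi^5F^4}.\tag{A1}$$
A gauge boson has four polarization pairs, a factor $1/2$ for identical particles, and twice the cross-section. Its contribution is four times Eq. (A1).

For fermions with $\eta=\mu/T$ we have $I_n=n!\,T^{n+1}h_{n+1}(\eta)$, where $h_k(\eta)=-\mathrm{Li}_k(-e^\eta)$. For gauge bosons, $h_k$ is replaced by $\zeta(k)$. This yields Eq. (18).

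At zero chemical potential, the species listed in Sec. V B give
$$N_R=36\,\zeta(6)^2+25\,h_6(0)^2=61.5.$$

The photon contributes $4\zeta(6)\zeta(7)=4.10$ to $N_L$, and a Weyl species contributes
$$w(\eta)=\tfrac12\left[h_7(\eta)h_6(-\eta)+h_6(\eta)h_7(-\eta)\right],\qquad w(0)=0.978.$$
To bound $w$, note that
$$e^{-\eta}h_k(\eta)=\frac1{\Gamma(k)}\int_0^\infty\frac{y^{k-1}\,dy}{e^y+e^\eta}$$
decreases with $\eta$. For $0\le\eta\le6$ and $k=6,7$, it follows that $e^{-\eta}h_k(\eta)\ge e^{-6}h_k(6)$ and $e^{\eta}h_k(-\eta)\ge h_k(0)>0.985$. The inversion formula
$$h_k(\eta)+(-1)^kh_k(-\eta)=2\sum_{0\le j\le k/2}h_{2j}(0)\,\frac{\eta^{k-2j}}{(k-2j)!}$$
gives $h_6(6)=189.7$ and $h_7(6)=242.1$. Hence $w(\eta)\ge0.52$ for $|\eta|\le6$.

The species $e_L$, $e_R$ and $\nu_e$ have $|\eta|\le6$, while $\nu_\mu$ and $\nu_\tau$ have $\eta=0$. Therefore
$$N_L\ge4.10+3\times0.52+2\times0.978>7.6.$$
Processes involving nucleons, pions or muons only add to the luminosity.

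## Appendix B: Relic Abundance

Let $Y$ be the ratio of $n$ to the entropy density of the Standard Model plasma, and let $a$ be the scale factor. Equation (22) becomes
$$\frac{dY}{d\ln a}=\kappa\left(Y_{\rm eq}-\frac{Y^2}{Y_{\rm eq}}\right),\qquad\kappa=\frac{2R}{n_{\rm eq}H},\qquad Y_{\rm eq}=\frac{c_0}{g_s},\quad c_0=\frac{135\,\zeta(3)}{4\pi^4}.\tag{B1}$$

**Input.** The equation of state of [22] has $g_s=17.2$, $45.1$, $50.7$ and $72.2$ at $T=100$, $251$, $316$ and $1000$ MeV. Over this range of temperatures it satisfies
$$g_s\le\hat g(T)\equiv51\left(\frac{T}{316\ \text{MeV}}\right)^{1/2},\qquad g_\rho\le76,$$
where $g_\rho$ includes the gravitino. Thus $H\le2.89\,T^2/M_P$. Since $g_s$ increases with $T$, we also have $d\ln a\ge-d\ln T$.

Set $F_0=1.82\times10^4$ GeV$^2$. For every $F\le F_0$, Eq. (18) gives
$$\kappa\ge\hat\kappa\equiv54.3\,\frac{T^7M_P}{F_0^4}.$$

**Comparison equation.** Define $\tau=\hat\kappa/7$, which decreases with time. Then $\hat Y_{\rm eq}\equiv c_0/\hat g=A\tau^{-q}$, with $q=1/14$ and a constant $A$. Consider
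$$-\frac{d\hat Y}{d\tau}=\hat Y_{\rm eq}-\frac{\hat Y^2}{\hat Y_{\rm eq}},\tag{B2}$$
with $\hat Y=0$ at $T=1$ GeV. Because $\hat Y_{\rm eq}$ grows with time, $\hat Y\le\hat Y_{\rm eq}$, and the right-hand side is non-negative.

The bracket in Eq. (B1) increases with $Y_{\rm eq}$. Moreover $Y_{\rm eq}\ge\hat Y_{\rm eq}$ and $\kappa\,d\ln a\ge-d\tau$. Wherever $Y=\hat Y$, therefore, $Y$ grows at least as fast as $\hat Y$. It follows that $Y\ge\hat Y$ throughout.

**Solution.** Let $\nu=(1+q)/2$ and $u=K_{1-\nu}(\tau)/K_\nu(\tau)$. The Bessel recurrences give $u'=u^2-1+qu/\tau$, so $A\tau^{-q}u$ solves Eq. (B2). Its difference from the solution that starts at zero is damped at least as $\exp(-\int u\,d\tau)$. This difference is negligible, since $\tau\simeq170$ at 1 GeV and $u\to1$ at large $\tau$.

The small-argument form of $K_\nu$ gives the final value
$$\hat Y(0)=A\,\tau_*^{-q},\qquad\tau_*=2\left[\frac{\Gamma(\nu)}{\Gamma(1-\nu)}\right]^{1/q}=0.28.$$
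Stopping at 100 MeV, where $\tau\simeq2\times10^{-5}$, changes this by less than one part in $10^4$. Afterwards $Y$ cannot fall below this value, because $Y_{\rm eq}$ stays above it.

At $T=400$ MeV we have $\tau=0.282>\tau_*$. The final abundance therefore satisfies
$$Y\ge\frac{c_0}{\hat g(400\ \text{MeV})}>\frac{c_0}{57.4}.$$

**Energy density.** Since $Y_{\rm eq}$ grows with time, the abundance approaches it from below, and the gravitino chemical potential is non-positive. At fixed number density, the energy density of a massless Fermi-Dirac gas decreases with $\mu/T$. It is thus at least that of a gas with $\mu=0$ and the same $n$. Comparing with one neutrino species at $g_s=10.75$, we obtain
$$\Delta N_{\rm eff}\ge\left(\frac{10.75\,Y}{c_0}\right)^{4/3}>\left(\frac{10.75}{57.4}\right)^{4/3}>0.107,$$
which is Eq. (23).
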